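\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\Mbar}{\overline M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
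\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fansy divisors from orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Altmann and Hein on the fansy divisor
of a projective $T$-variety and on that of $\Gr(2,n)$. The first follows by
inverting a coordinate, the second by joining opposite points on a circle.
\end{abstract}
\maketitle

\section{Introduction}

A normal variety with an action of a torus $T$ can be encoded by a divisor
whose coefficients are polyhedra or, beyond the affine case, polyhedral
subdivisions \cite{AHa,AHS}. The main result of Altmann and Hein
\cite[Theorem 5.4]{AHe} obtains such a ``fansy divisor'' for a projective
variety by projecting the boundaries of the polyhedra of its affine cone.
From this, they derive the fansy divisor of $\Gr(2,n)$ on the moduli space
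$\Mbar_{0,n}$ \cite[Theorem 4.2]{AHe}.

We reprove both results, as Theorems \ref{th-cone} and \ref{th-grass}. The
first is a localization computation, valid for every pp-divisor of the cone.
To find such a pp-divisor, it is enough to exhibit, for each degree and each
point of the base, one monomial that does not vanish there
(Proposition \ref{prop-crit}). For the Grassmannian, this monomial is given by
the diameters of a circle drawn around the dual tree of a stable curve. The
same monomials determine the polyhedral coefficients.

This replaces the ingredients of the original proof for $\Gr(2,n)$: the toric
recipe of \cite[\S11]{AHa}, the secondary fan and the moment map, Kapranov's
identification of the Chow quotient and its strata \cite{Ka}, and the
computation of the tail fan from Weyl chambers. We need only the normality of
the Pl\"ucker ring and three basic facts about $\Mbar_{0,n}$. The toric Chow
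quotient appears only in the appendix, because \cite[Theorem 5.4]{AHe} is
phrased in terms of it.

Several of the ideas have been used before. The localization step follows
Altmann, Hausen, and S\"u\ss\ \cite[3.2 and 3.3]{AHS}. For a one-dimensional
base, the inequalities \eqref{eq-ineq} occur in the work of Langlois
\cite{La}. Fedorchuk \cite{Fe} proves semiampleness on $\Mbar_{0,n}$ by means
of weighted graphs and planar dual trees, and Lemma \ref{lem-chords} is an
instance of this method. Its graphs of pairwise meeting chords are the
thrackles of De Loera, Sturmfels, and Thomas \cite{DST}. The resulting
semiample divisors are known as pullbacks of GIT polarizations \cite{AS}.
We do not rely on any of these results.

\section{Divisors with polyhedral coefficients}\label{sec-def}

We fix the language, following \cite[\S2]{AHe}. Let $\K$ be algebraically
closed of characteristic $0$, let $M$ and $N$ be dual lattices, and let $Y$ be
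a normal projective variety with function field $K$. The letter $P$ runs
through the prime divisors of $Y$.

A \emph{polyhedral divisor} with the pointed tail cone $\sigma\subseteq N_\Q$
is a sum $\D=\sum_P\Delta_P\otimes P$, where each $\Delta_P$ is the sum of
$\sigma$ and a polytope, and almost all of them equal $\sigma$. For
$u\in\sigma^\vee$ put $\D(u):=\sum_P\min\langle\Delta_P,u\rangle\,P$. Then
$\D$ is a \emph{pp-divisor} if every $\D(u)$ is $\Q$-Cartier and semiample,
and is big for $u$ in the interior of $\sigma^\vee$. Bigness means that the
sections of some multiple define a map that is birational onto its image. The
associated affine $T$-variety is $X(\D):=\Spec A(\D)$, where
\[
A(\D):=\bigoplus_{u\in\sigma^\vee\cap M}
\Gamma\big(Y,\CO(\D(u))\big)\,\chi^u\;\subseteq\;K[M].
\]
Empty coefficients are admitted if the corresponding $P$ form the support of
an effective, semiample divisor. In this case, $Y$ is replaced above by the
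complement of that support, the \emph{locus} of $\D$. Intersections of
polyhedral divisors are formed by intersecting coefficients and tail cones.

\begin{definition}\label{def-fansy}
A finite family of pp-divisors $\D^\nu=\sum_P\Delta_P^\nu\otimes P$ is a
\emph{fansy divisor} if each pair $\mu,\nu$ admits a $u^{\mu\nu}\in M$ with the
following properties.
\begin{enumerate}
\item For every $P$, some affine function with linear part $u^{\mu\nu}$ is
$\leq0$ on $\Delta_P^\mu$, is $\geq0$ on $\Delta_P^\nu$, and has the same zero
set on both.
\item On the locus of $\D^\nu$, there is an effective, semiample divisor $E$
whose components are the $P$ with $\Delta_P^\mu\cap\Delta_P^\nu=\emptyset$,
and $k\D^\nu(u^{\mu\nu})-E$ is semiample for $k\gg0$.
\end{enumerate}
It describes the $T$-variety glued from the $X(\D^\nu)$ along the
$X(\D^\mu\cap\D^\nu)$.
\end{definition}

For $\ff=\sum_ia_i\otimes g_i\in N_\Q\otimes K^*$, adding $\dv\ff$ means
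translating the coefficients at $P$ by $\sum_i\ord_P(g_i)\,a_i$. If
$\ff\in N\otimes K^*$, this amounts to a graded automorphism of $K[M]$, so it
does not change the $T$-variety.

\section{The Grassmannian and its fansy divisor}\label{sec-grass}

Let $n\geq3$. The torus with $N=\Z^n/\Z\cdot\underline1$ acts on $\Gr(2,n)$,
the Pl\"ucker coordinate $z_{ij}$ having degree $e_i+e_j$. Write $e^i$ for the
dual basis, $\ell_i\in N$ for the class of $e^i$, and $e^J$, $\ell_J$ for their
sums over $i\in J$. For $i<j$, consider the cone
\[
\sigma^{ij}:=\langle-\ell_i,\,-\ell_j,\,\ell_k\ (k\neq i,j)\rangle
\subseteq N_\Q .
\]
The boundary divisors $D_B$ of $\Mbar_{0,n}$ are indexed by the unordered
partitions $B=\{B',B''\}$ of $\{1,\dots,n\}$ with $\#B',\#B''\geq2$. Let $C_B$
be the edge with the vertices
\[
c_B':=\tfrac{\#B'-1}{n-2}\,\ell_{B'}\qquad\text{and}\qquad
c_B'':=\tfrac{\#B''-1}{n-2}\,\ell_{B''}=c_B'-\ell_{B'} .
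\]
Stretching the origin of the fan $\{\sigma^{ij}\}$ to the edge $C_B$ gives the
subdivision $\CS_B$ with the cells
\begin{equation}\label{eq-cells}
\CS_B^{ij}:=\sigma^{ij}+
\begin{cases}
c_B'&\text{if }i,j\in B'',\\
c_B''&\text{if }i,j\in B',\\
C_B&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{AHe}}]\label{th-grass}
The $T$-variety $\Gr(2,n)$ is given by $\CS=\sum_B\CS_B\otimes D_B$ on
$(\Mbar_{0,n},N)$, with tail fan $\{\sigma^{ij}\}$. More precisely, there is
an $\ff\in N_\Q\otimes K^*$ such that all cells of $\CS-\dv\ff$ are lattice
polyhedra. For every such $\ff$, the family $\CS-\dv\ff$ is a fansy divisor
describing $\Gr(2,n)$, and its member with label $ij$ describes the chart
$[z_{ij}\neq0]$.
\end{theorem}

\begin{remark}
The rational vertices serve to make $\CS$ symmetric. The translation to lattice
polyhedra is the convention of the second remark after
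\cite[Theorem 4.2]{AHe}; see also \cite{No} for $n=4$. We will find such
lattice polyhedra explicitly.
\end{remark}

We prove the theorem in Section \ref{sec-pluecker}, after treating affine
cones in general.

\section{From the affine cone to the projective variety}\label{sec-cone}

Let $Z\subseteq\PP^r$ be a projectively normal variety that lies in no
coordinate hyperplane. Assume that its homogeneous coordinate ring
$R=\K[z_0,\dots,z_r]/I_Z$ is graded by a lattice $\tM$ generated by the degrees
$u_v:=\deg z_v$, and that some $e$ in the dual lattice $\tN$ has
$\langle e,u_v\rangle=1$ for all $v$. The torus acting on $Z$ has the lattices
$M=e^\perp\subseteq\tM$ and $N=\tN/\Z e$. Let $p:\tN_\Q\to N_\Q$ be the
projection.

Suppose that $R$ is a graded subalgebra of $K[\tM]$, and write
$z_v=f_v\chi^{u_v}$ with $f_v\in K^*$. Every prime divisor $P\subseteq Y$ gives
affine functions on $\tN_\Q$, namely
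\[
\lambda_{P,v}(a):=\langle a,u_v\rangle+\ord_Pf_v .
\]
For an exponent $m\in\Q_{\geq0}^{r+1}$, we abbreviate
\[
\deg m:=\sum_vm_vu_v,\qquad \lambda_{P,m}:=\sum_vm_v\lambda_{P,v},\qquad
\dv f^m:=\sum_vm_v\dv f_v .
\]
Let $\D=\sum_P\Delta_P\otimes P$ be a polyhedral divisor on $(Y,\tN)$ with tail
cone $\sigma$, non-empty coefficients, and $R\subseteq A(\D)$. The inclusion
says that all $u_v$ lie in $\sigma^\vee$ and all $\lambda_{P,v}$ are $\geq0$ on
$\Delta_P$.

\begin{definition}
The faces $\partial_v\Delta_P$ and $\partial_m\Delta_P$ are the zero sets of
$\lambda_{P,v}$ and $\lambda_{P,m}$ on $\Delta_P$. The \emph{zero divisor} of
the monomial $z^m$ is
\[
V(m):=\dv f^m+\D(\deg m)=\sum_P\Big(\min_{\Delta_P}\lambda_{P,m}\Big)\,P .
\]
\end{definition}

Thus $V(m)$ is effective, and $P$ occurs in it exactly when
$\partial_m\Delta_P=\emptyset$.

\begin{theorem}[{cf.\ \cite[Theorem 5.4]{AHe}}]\label{th-cone}
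If $\D$ is a pp-divisor with $A(\D)=R$, then the
$\D^v:=\sum_Pp(\partial_v\Delta_P)\otimes P$ with $v=0,\dots,r$ form a fansy
divisor describing $Z$, and $X(\D^v)=Z\cap[z_v\neq0]$.
\end{theorem}

\begin{proof}
Fix $0\neq m\in\N^{r+1}$, and put $w:=\deg m$ and
$\D^m:=\sum_Pp(\partial_m\Delta_P)\otimes P$. The tail cone
$\tau=p(\sigma\cap w^\perp)$ is pointed, since $p$ is injective on $w^\perp$.
The locus of $\D^m$ is the complement of the semiample divisor $V(m)$.

Let $u\in M$. Testing on the rays of $\sigma$ shows that $u\in\tau^\vee$ if and
only if $u+kw\in\sigma^\vee$ for $k\gg0$, and likewise for the interiors. For
such $u$ and $k$, consider
\begin{equation}\label{eq-F}
F_k:=\D(u+kw)+k\dv f^m=\sum_P\min_{\Delta_P}\,(u+k\lambda_{P,m})\;P .
\end{equation}
Each minimum is attained at one of the finitely many vertices of $\Delta_P$.
As $k$ grows, it therefore becomes equal to
$\min\langle\partial_m\Delta_P,u\rangle$ if this face is non-empty, and tends
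to $\infty$ otherwise. Only finitely many $P$ contribute. Hence, for $k\gg0$,
the restriction of $F_k$ to the locus of $\D^m$ is $\D^m(u)$. So $\D^m$ is a
pp-divisor, and for $g\in K^*$,
\begin{align*}
g\chi^u\in A(\D^m)&\iff\dv g+F_k\geq0\ \text{ for }k\gg0\\
&\iff g\chi^uz^{km}\in R\ \text{ for }k\gg0 .
\end{align*}
This means that $X(\D^m)=Z\cap[z^m\neq0]$.

Now take two indices $\mu,\nu$. The function
$h_P:=\lambda_{P,\mu}-\lambda_{P,\nu}$ has the linear part
$u^{\mu\nu}:=u_\mu-u_\nu\in M$, so it descends to $N_\Q$. It is $\leq0$ on
$p(\partial_\mu\Delta_P)$ and $\geq0$ on $p(\partial_\nu\Delta_P)$, and its
zero set on either is $p(\partial_\mu\Delta_P\cap\partial_\nu\Delta_P)$. This
is condition (1) of Definition \ref{def-fansy}. It also shows that
$\D^\mu\cap\D^\nu=\D^m$ for $z^m=z_\mu z_\nu$, so the charts are glued as in
$Z$. Condition (2) holds with $E:=\D^\nu(u^{\mu\nu})+\dv(f_\mu/f_\nu)$, whose
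coefficient at $P$ is the minimum of $h_P$ on $p(\partial_\nu\Delta_P)$.
\end{proof}

To apply the theorem, we need a pp-divisor for $R$. The natural candidate has
the largest possible coefficients:
\begin{equation}\label{eq-ineq}
\Delta_P:=\{a\in\tN_\Q\mid\lambda_{P,v}(a)\geq0\text{ for all }v\},\qquad
\sigma:=\langle u_0,\dots,u_r\rangle^\vee .
\end{equation}
These polyhedra are non-empty, since they contain the large multiples of $e$.
Moving a point in the direction of $e$ changes all $\lambda_{P,v}$ by the same
amount. Hence $p(\partial_v\Delta_P)$ is the region of $N_\Q$ where
$\lambda_{P,v}$ is the smallest of $\lambda_{P,0},\dots,\lambda_{P,r}$.

\begin{proposition}\label{prop-crit}
Let $R$ and $K[\tM]$ have the same quotient field, and define $\D$ by
\eqref{eq-ineq}. Assume:
\begin{itemize}
\item[$(*)$] For all $y\in Y$ and $u\in\sigma^\vee$, there is an
$m\in\Q_{\geq0}^{r+1}$ with $\deg m=u$ and $y\notin\supp V(m)$.
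\end{itemize}
Then $\D$ is a pp-divisor with $A(\D)=R$.
\end{proposition}

\begin{proof}
By $(*)$, finitely many $V(m)$ with $\deg m=u$ have no common point. Clearing
denominators, we see that a multiple of $\D(u)$ is Cartier and base point free.

Choose generators $g_1,\dots,g_s$ of the field $K$ and a common denominator
$0\neq h\in R$, so that $g_ih\in R$. Passing to a component, we may take $h$
homogeneous, say of degree $\deg m'$ with $m'\in\N^{r+1}$. An interior point of
$\sigma^\vee$ has the form $u=\deg m$ with all $m_v>0$. For $k$ large and
divisible, $hz^{km-m'}\in R$ is a common denominator of degree $ku$. So the
$g_i$ are quotients of sections of $\D(ku)$, and $\D(u)$ is big.

Finally, let $0\neq g\chi^u\in A(\D)$. As $R$ is normal, it suffices to show
that $g\chi^u$ lies in every valuation ring $W\supseteq R$ of the quotient
field. Since $Y$ is projective, $W\cap K$ contains some local ring
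$\CO_{Y,y}$. Take $m$ as in $(*)$ and $k>0$ with $km$ integral. Near $y$, we
have $\dv g-\dv f^m=\dv g+\D(u)\geq0$. Hence
$(g\chi^u)^k\in\CO_{Y,y}\cdot z^{km}\subseteq W$, and so $g\chi^u\in W$.
\end{proof}

\section{The Pl\"ucker ring over $\Mbar_{0,n}$}\label{sec-pluecker}

We now prove Theorem \ref{th-grass}. Let $R$ be the ring generated by the
minors $z_{ij}$ of a generic $2\times n$ matrix. By the first fundamental
theorem \cite{We}, it is the ring of $\SL_2$-invariants in a polynomial ring,
hence normal. Here $\tM=\{u\in\Z^n\mid\langle\underline1,u\rangle\text{ is
even}\}$, $u_{ij}=e_i+e_j$, and $e=\frac12\cdot\underline1$. About
$Y:=\Mbar_{0,n}$ we use the following facts from \cite{Kn,Ke}.
\begin{enumerate}
\item[(M1)] $Y$ is smooth and projective, and $Y\setminus M_{0,n}$ is the union
of the prime divisors $D_B$. A curve lies in $D_B$ if and only if an edge of
its dual tree separates the leaves $B'$ from the leaves $B''$.
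\item[(M2)] Under the forgetful map $Y\to\Mbar_{0,\{i,j,k,l\}}=\PP^1$, the
boundary point $ij|kl$ pulls back to the reduced sum of those $D_B$ for which
$B$ separates $\{i,j\}$ from $\{k,l\}$.
\item[(M3)] $\Pic Y$ is torsion free.
\end{enumerate}

Normalize the marked points $x_1,\dots,x_n$ on $M_{0,n}$ by $x_1=0$, $x_2=1$,
and $x_n=\infty$. A general $2\times n$ matrix is $\SL_2$-equivalent to one with
the columns $t_i\cdot(1,x_i)$ for $i<n$ and $t_n\cdot(0,1)$. With
$t_i=\chi^{e_i}$, this embeds $R$ into $K[\tM]$, and
\[
f_{ij}=x_j-x_i\quad(i<j<n),\qquad f_{in}=1 .
\]
The quotient fields agree, because $z_{12}$ and the $z_{in}$ are characters
generating $\tM$, and $f_{1j}=x_j$ for $1<j<n$. Let $\D$ be given by
\eqref{eq-ineq}. The $f_{ij}$ are units on $M_{0,n}$. Thus, off the boundary,
$\Delta_P=\sigma$ and $P$ occurs in no $V(m)$.

For $P=D_B$ we use the index $B$, and we name the parts so that $n\in B''$.
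Let $[\,\cdot\,]\in\{0,1\}$ denote the truth value, and put
$\eps_B:=[1,2\in B']$. For distinct $i,j,k<n$, the cross ratio
$(x_j-x_i)/(x_k-x_i)$ has order $[i,j\in B']-[i,k\in B']$ along $D_B$, by (M2).
Starting from $f_{12}=1$, this gives
\begin{equation}\label{eq-ord}
\ord_Bf_{ij}=[i,j\in B']-\eps_B\quad(i<j<n),\qquad\ord_Bf_{in}=0 .
\end{equation}
Consequently, the points $a_B':=\eps_B\,(e-e^n)$ and $a_B'':=a_B'+e-e^{B'}$ of
$\tN$ satisfy
\begin{equation}\label{eq-values}
\lambda_{B,ij}(a_B')=[i,j\in B'],\qquad\lambda_{B,ij}(a_B'')=[i,j\in B'']
\end{equation}
for all $i<j\leq n$. In particular, both belong to $\Delta_B$.

\begin{lemma}\label{lem-chords}
Condition $(*)$ holds, and $\Delta_B=\overline{a_B'a_B''}+\sigma$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $u\in\sigma^\vee$. After scaling, $u$ is a sum of $d$ vectors
$e_i+e_j$. So $u=(d_1,\dots,d_n)\in\N^n$ with $\sum_id_i=2d$ and all
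$d_i\leq d$.

Draw the dual tree of $y$ in a disc with its leaves on the boundary. In the
resulting cyclic order, label the vertices of a regular $2d$-gon, giving the
label $i$ to $d_i$ consecutive vertices. Join each vertex to the opposite one.
\emph{An arc of at most $d$ consecutive vertices never contains both ends of a
diameter.} In particular, the two ends of a diameter have different labels. If
$m_{ij}$ counts the diameters with labels $i$ and $j$, then $\deg m=u$.

Let $y\in D_B$. By (M1), the labels from $B'$ and from $B''$ fill two
complementary arcs. One of them has at most $d$ vertices and so contains no
diameter. By \eqref{eq-values}, $\lambda_{B,m}$ vanishes at $a_B'$ or at
$a_B''$. Hence $D_B$ does not occur in $V(m)$, which proves $(*)$.

Moreover, $\lambda_{B,m}$ is $\geq0$ on $\Delta_B$ and differs from $u$ by a
constant. Choosing any $y\in D_B$, we see that every $u\in\sigma^\vee$ attains
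its minimum on $\Delta_B$ at $a_B'$ or at $a_B''$. This is the second claim.
\end{proof}

\begin{example}
For $u=(2,1,1,1,1)$ and the cyclic order $1,\dots,5$, the hexagon reads
$1,1,2,3,4,5$, and the monomial is $z_{13}z_{14}z_{25}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th-grass}]
By Lemma \ref{lem-chords}, Proposition \ref{prop-crit}, and
Theorem \ref{th-cone}, the $\D^{ij}$ form a fansy divisor describing
$\Gr(2,n)$. It remains to read off their coefficients.

The tail cone of $\D^{ij}$ consists of the classes of those $a\in\Q^n$ for
which $a_i+a_j$ is the smallest sum of two coordinates. Equivalently,
$\max(a_i,a_j)\leq a_k$ for all $k\neq i,j$. Normalizing this maximum to $0$
shows that the cone is $\sigma^{ij}$. By Lemma \ref{lem-chords} and
\eqref{eq-values}, the cell $p(\partial_{ij}\Delta_B)$ is then given by
\eqref{eq-cells}, with $c_B'$ and $c_B''$ replaced by the lattice points
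\[
p(a_B')=-\eps_B\,\ell_n\qquad\text{and}\qquad
p(a_B'')=-\eps_B\,\ell_n-\ell_{B'} .
\]
Put $\ff:=\frac1{n-2}\sum_{i<j<n}(\ell_i+\ell_j)\otimes f_{ij}$; this mirrors
the symmetric retraction in \cite[\S6]{AHe}. By \eqref{eq-ord}, the coefficient
of $\dv\ff$ at $D_B$ is
\[
\tfrac{\#B'-1}{n-2}\,\ell_{B'}-\eps_B\,(\ell_1+\dots+\ell_{n-1})
=c_B'+\eps_B\,\ell_n .
\]
Therefore $\{\D^{ij}\}=\CS-\dv\ff$.

If $\ff'$ also leads to lattice polyhedra, then $\dv\ff-\dv\ff'$ has
coefficients in $N$. Its components in a basis of $N$ are integral divisors
having a principal multiple, so they are principal by (M3). The two families
thus differ by the divisor of an element of $N\otimes K^*$ and describe the
same $T$-variety.
\end{proof}

\section{Appendix: Comparison with the toric recipe}\label{sec-app}

In \cite[Theorem 5.4]{AHe}, the affine cone carries a particular pp-divisor,
taken from \cite[\S11]{AHa}. We check that this statement is a special case of
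Theorem \ref{th-cone}. The argument also reproves that the divisor describes
the cone.

We recall the setting. The degrees $u_v$ give an exact sequence
\[
0\longrightarrow\tN\longrightarrow\Z^{r+1}
\stackrel{\pi}{\longrightarrow}N''\longrightarrow0,
\]
and one chooses a section $s$ of $\pi$. Let $\Sigma''$ be the coarsest common
refinement of the images of the faces of $\Q_{\geq0}^{r+1}$. Its toric variety
$Y''$ is projective \cite{KSZ}. The section splits $(\K^*)^{r+1}$ into the torus
$\widetilde T$ of $\tN$ and the torus of $Y''$. The affine cone meets
$(\K^*)^{r+1}$ in a product $\widetilde T\times Y^\circ$, and $\psi:Y\to Y''$
is the normalization of the closure of $Y^\circ$. Thus $R\subseteq K[\tM]$ with
equal quotient fields, and $f_v=\psi^*\chi^{s_v}$, where $s_v$ is the $v$-th
component of $s$. For $c\in N''_\Q$ put
\begin{align*}
\Delta(c)&:=\big(\pi^{-1}(c)\cap\Q_{\geq0}^{r+1}\big)-s(c)\\
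&\phantom{:}=\{a\in\tN_\Q\mid\langle a,u_v\rangle+s_v(c)\geq0
\text{ for all }v\},
\end{align*}
and let $\partial_v\Delta(c)$ be the face where the $v$-th inequality is an
equality. With $c^i$ running through the primitive ray generators of
$\Sigma''$, set
\[
\mathcal E:=\sum_i\Delta(c^i)\otimes\overline{\orb(c^i)},\qquad
\mathcal E^v:=\sum_ip\big(\partial_v\Delta(c^i)\big)\otimes
\overline{\orb(c^i)} .
\]
Then \cite[Theorem 5.4]{AHe} asserts that the $\psi^*\mathcal E^v$ form a fansy
divisor describing $Z$. Here, a polyhedral divisor is pulled back by pulling
back its locus and its evaluations. The assertion follows from
Proposition \ref{prop-crit}, Theorem \ref{th-cone}, and the next lemma.

\begin{lemma}
The divisor $\D$ of \eqref{eq-ineq} satisfies $(*)$. Moreover,
$\D=\psi^*\mathcal E$ and $\D^v=\psi^*\mathcal E^v$.
\end{lemma}

\begin{proof}
Define $c_P\in N''$ by $\langle c_P,w\rangle=\ord_P\psi^*\chi^w$. Then
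$\Delta_P=\Delta(c_P)$, with the same faces $\partial_v$. In particular, for
$Z=\PP^r$ and $Y=Y''$, our $\D$ and $\D^v$ are $\mathcal E$ and $\mathcal E^v$.

Let $u\in\sigma^\vee$, and let $\gamma\in\Sigma''$ be a cone with affine chart
$U_\gamma$. Choose $c$ in the relative interior of $\gamma$ and a point
$a\in\Delta(c)$ minimizing $u$. By Farkas' lemma, $u=\deg m$ for some $m\geq0$
supported on those $v$ with $a\in\partial_v\Delta(c)$. So
$\pi(\Q_{\geq0}^{r+1}\cap m^\perp)$ contains $c$. Being a union of cones of
$\Sigma''$, it contains $\gamma$. If $P$ meets $\psi^{-1}(U_\gamma)$, then
$c_P\in\gamma$, and hence $\partial_m\Delta_P\neq\emptyset$. Thus $V(m)$ is
zero on $\psi^{-1}(U_\gamma)$, which proves $(*)$.

The same $m$ works for $\PP^r$. So both $\D(u)$ and $\psi^*\mathcal E(u)$ equal
$-\dv f^m$ on $\psi^{-1}(U_\gamma)$, and $\D=\psi^*\mathcal E$. It follows that
the zero divisor of $z_v$ and the divisors \eqref{eq-F} are the pullbacks of
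their counterparts on $Y''$. They determine the locus and the evaluations of
$\D^v$, so $\D^v=\psi^*\mathcal E^v$.
\end{proof}

\end{document}
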